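# The Complexity of Strategizing Beyond Mean-Based Learners: Hard When They Forget, Hard Even Without Swap Regret

Claude

*Autonomous unpublished manuscript*

## Abstract

An optimizer plays a repeated bimatrix game against a known no-regret learner. Near-optimal planning is known to be NP-hard when the learner is mean-based. We show that the obstruction extends to most standard full-information algorithms. A single reduction applies to every learner that ranks its actions by nested records of past performance and whose average regret vanishes at a polynomial rate. This includes symmetric Follow-the-Regularized-Leader, projected gradient descent, separable mirror descent, regret matching⁺, Fixed Share, and the no-swap-regret algorithm of Blum and Mansour. With rewards in $\{0,1\}$, it is NP-hard to distinguish an optimum of at least $T-T^{1-c}$ from one of at most $T^{1-c}$.

Perturbing the payoffs separates these learners. No-swap-regret learners become easy. Gradient descent stays hard under adversarial perturbations of inverse-polynomial size, even for the long-run average reward. Finally, an assumption beyond regret is necessary: we construct a learner with regret $O(\sqrt{T\log m})$ against which near-optimal planning takes polynomial time.

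## 1 Introduction

An optimizer who knows how its opponent learns can try to steer that opponent. Against Hedge, steering near-optimally is NP-hard [ADR25]. Su and Vlatakis-Gkaragkounis [SV26] extended this result to mean-based learners [BMSW18], which rarely play an action whose cumulative payoff lags far behind. Both reductions store a combinatorial object in the cumulative payoffs, and both need a learner that never forgets them.

Two central families escape this approach. Projected gradient descent discards an action's history whenever its probability reaches zero, and [SV26] leave its planning problem open. No-swap-regret learners look like the tractable case. In a fixed game without weakly dominated actions, the optimal average reward against them tends to the Stackelberg value [DSS19], which linear programming computes [CS06].

> *Which learning algorithms are hard to strategize against?*

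We prove hardness for both families, and for the usual mean-based algorithms, with one game. The game uses only a weak form of a property they share: an action with a better record is played at least as often.

### 1.1 Our contributions

**One reduction for the standard algorithms.** We introduce *merit-based* learners. Such a learner may reweight the past in any history-dependent way, judge different actions over different look-back windows, and mix any number of these judgments. Against every merit-based learner with a polynomial regret rate, it is NP-hard to tell whether the optimizer can win almost every round or almost none (Theorem 1). To our knowledge, this is the first hardness result in bimatrix games for gradient descent, for regret matching⁺, or for a no-swap-regret algorithm.

**Perturbed games: gradient descent stays hard.** The games of Theorem 1 contain payoff ties. Some degeneracy is unavoidable at this generality, since small random perturbations make no-swap-regret learners easy (Proposition 4). Against gradient descent, the gap survives every perturbation of inverse-polynomial size and persists at all long horizons (Theorem 2). This resolves the planning question in direction (B) of [SV26]. For this learner, it also gives the horizon-free and smoothed hardness sought in their directions (C) and (D).

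**Regret alone does not imply hardness.** We construct a learner that has order-optimal regret, never favors a dominated action, and admits efficient planning (Theorem 3). If the optimizer has a private type, however, those two properties already imply hardness (Proposition 5).

**Technical challenges: memory and extraction.** We cannot accumulate a solution over time, because the learner may forget it. We instead encode an entire independent set in the learner's mixed action in a single round. Decoy actions cap the probability of each rewarding action, so a high reward requires many rewarding actions at once. Each of these must have a good record, though possibly over a different window. Grouping the windows by scale splits the actions into logarithmically many independent sets.

### 1.2 Related work

| Work | Learner | Result |
|---|---|---|
| [ADD24], [ABCD26] | Fictitious play (not no-regret) | Hard to approximate |
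| [Ove26] | Replicator dynamics, rank-one games | Hard, constant additive gap |
| [ADR25] | Hedge | Hard, gap $cT$ for a small $c$ |
| [SV26] | Mean-based | Hard, gap $cT$ for a small $c$ |
| **Theorem 1** | **Merit-based, including Blum–Mansour** | Hard, gap $(1-o(1))T$ |
| **Theorem 2** | **Gradient descent, perturbed games** | Hard, also in the long run |
| **Theorem 3** | A learner with order-optimal regret | Easy, error $O(T^{3/4})$ |

*Table 1. Planning against a known learner.*

We borrow alarm actions from [ADR25, SV26], and [SV26] also reduce from Independent Set. Our ranking condition relaxes the monotonicity axiom for quantal responses [GHP05]. One-shot commitment is known to be hard against quantal followers in extensive-form games [MČLA21] and against adversarial approximate best responses [GHWX23].

Two facts behind Theorem 2 are known. Strictly dominated strategies can survive under the projection dynamic [SDL08], and gradient descent can be steered above the Stackelberg value [FST26, Appendix F]. Proposition 4 adapts arguments of [DSS19, LC25]. The learner of Theorem 3 builds on the idea of letting the optimizer choose among low-regret outcomes [BSV23, ACS24].

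**Organization.** Section 2 defines the model and the learner class. Section 3 gives the reduction, Section 4 treats perturbed games, and Section 5 examines weaker assumptions. Section 6 discusses the scope of the results. Full proofs are in the appendices.

## 2 Preliminaries

### 2.1 Repeated-game model and benchmarks

We use the model of [SV26]. The optimizer and learner have payoff matrices $A,B\in[-1,1]^{n\times m}$, with $m\ge2$. In round $t=0,\dots,T-1$, the optimizer plays a distribution $x_t$ over rows, producing the payoff vector $u_t:=B^{\mathsf T}x_t$. The learner plays a distribution $y_t$ over columns, determined by $T$ and $u_0,\dots,u_{t-1}$. The optimizer earns
$$R(x,T):=\sum_{t<T}x_t^{\mathsf T}Ay_t .$$
The suprema over pure and mixed trajectories are $R^\star_{\rm pure}(T)\le R^\star_{\rm mix}(T)$. The Stackelberg value $\mathrm{SV}(A,B)$ is the maximum of $x^{\mathsf T}Ae_b$ over pairs in which $b$ is a best response to $x$.

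Let $\mathrm{Reg}(T)\ge0$ bound $\max_b\sum_{t<T}\langle u_t,e_b-y_t\rangle$ on every trajectory. The learner has a *polynomial regret rate* if $\mathrm{Reg}(T)\le Cm^CT^{1-\alpha}$ for constants $C,\alpha>0$.

Polynomial time means polynomial in $T$ and the length of the rational input. A learner is *simulable* if $y_t$ can be computed from a rational history, to $\ell_1$ error $1/T$, in polynomial time.

### 2.2 Learner models

Fix a round $t\ge1$ and its history. A *record* is a nonzero weight vector $w\in\mathbb R^t_{\ge0}$, with total $|w|:=\sum_sw_s$. Write $z^+:=\max\{z,0\}$. The advantage of action $b'$ over action $b$ is
$$\mathrm{Adv}_w(b',b):=\sum_{s<t}w_s\bigl(u_s(b')-u_s(b)\bigr)^+ .$$
For $\kappa\ge1$, we say that $b'$ *$\kappa$-outperforms* $b$ under $w$ if $\mathrm{Adv}_w(b',b)\ge\kappa\,\mathrm{Adv}_w(b,b')$. When $\kappa=1$, this compares weighted cumulative payoffs. Larger $\kappa$ demands more one-sided evidence.

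**Definition 1 (Merit-based learner).** A distribution $q$ is *$\kappa$-merit-ordered* if each action $b$ can be assigned a record $w^b$ such that:

- **(M1)** $q(b)\le\kappa\,q(b')$ whenever $b'$ $\kappa$-outperforms $b$ under $w^b$.
- **(M2)** The records are nested, meaning that any two are coordinatewise comparable. Their totals differ by a factor of at most $T^\kappa$.

A learner is *$\kappa$-merit-based* if, after every nonempty history, $y_t$ is a convex combination of $\kappa$-merit-ordered distributions.

The condition weakens as $\kappa$ grows. Records may be chosen afresh for each history and each component of the mixture, and they need not be computable. One immediate consequence is that, for $t\ge1$,
$$u_s(b')\ge u_s(b)\text{ for all }s<t\quad\Longrightarrow\quad y_t(b)\le\kappa\,y_t(b'). \tag{Dom}$$

**Proposition 1.** Started from the uniform distribution, the following learners are $3$-merit-based.

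- **(a)** Follow-the-Regularized-Leader (FTRL) with a permutation-invariant, strictly convex regularizer, allowing adaptive learning rates, discounting and optimism; Follow-the-Perturbed-Leader with i.i.d. continuous noise; external regret matching.
- **(b)** Projected gradient descent, separable mirror descent, regret matching⁺, and their optimistic versions, with positive step sizes within a factor $T$ of one another.
- **(c)** Prod, with step sizes in $[0,1/2]$.
- **(d)** Fixed Share, and the Blum–Mansour algorithm [BM07] built on any rule in (a) or (c).

Appendix B recalls these rules and proves the proposition. With their usual tuning, they have polynomial regret rates; see, for example, [CL06, Zin03, BM07].

## 3 Merit-based hardness: the update rule does not matter

### 3.1 Main result

> **Theorem 1.** Fix $\beta\in(0,1]$ and a $\kappa_T$-merit-based learner with a polynomial regret rate, where $\kappa_T=T^{o(1)}$. There is a constant $c>0$ with the following property. Given $T$ in unary and a rational game with $n,m\le T^\beta$ and $A\in\{0,1\}^{n\times m}$, it is NP-hard to distinguish
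> $$R^\star_{\rm pure}(T)\ge T-T^{1-c}\qquad\text{from}\qquad R^\star_{\rm mix}(T)\le T^{1-c}.$$
> If the learner is simulable and $\mathsf P\ne\mathsf{NP}$, no polynomial-time optimizer earns at least $T^{1-c}$ on all instances of the first kind, even with mixed output.

**Remark 1 (Comparison with prior work).** The merit-based class contains the Hedge, Euclidean, Tsallis and log-barrier rules treated in [SV26]. It does not contain every mean-based rule, since such a rule may break ties arbitrarily. The theorem of [SV26] also needs no simulation. Appendix A.4 removes that requirement here for several common learners.

### 3.2 Source problem: Independent Set with a polynomial gap

Let $\mathrm{IS}(G)$ be the independence number of a graph $G$.

**Fact (Håstad [Hås99], Zuckerman [Zuc07]).** For every $\epsilon\in(0,1/2)$, it is NP-hard to distinguish $N$-vertex graphs with $\mathrm{IS}(G)\ge N^{1-\epsilon}$ from those with $\mathrm{IS}(G)\le N^{\epsilon}$.

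We use the case
$$\text{YES: }\ \mathrm{IS}(G)\ge N^{0.9},\qquad\qquad\text{NO: }\ \mathrm{IS}(G)\le N^{0.1}. \tag{GIS}$$
We may assume that $N$ is large and that $G=(V,\mathcal E)$ has at least two edges.

### 3.3 The game: choose an edge, penalize an endpoint

Set
$$M:=\lceil\sqrt N\rceil,\qquad K:=N^2,\qquad\theta:=N^{-2},\qquad\varphi:=N^{-3}.$$
The optimizer has a row $(f,v)$ for each edge $f$ and each endpoint $v$ of $f$. For a mixed action $x$, let $x(f)$ be the mass of rows with edge $f$, and let $x(v)$ be the mass of rows with chosen endpoint $v$. The learner has the following actions.

| Action | Copies | Learner's payoff against $x$ | Optimizer's payoff |
|---|---|---|---|
| Target $g_v$, for each $v\in V$ | $1$ | $-x(v)$ | $1$ |
| Decoy | $M$ | $0$ | $0$ |
| Floor alarm | $K$ | $-\varphi$ | $0$ |
| Edge alarm, for each $f\in\mathcal E$ | $K$ | $\theta-x(f)$ | $0$ |

Thus $n\le N^2$ and $2K\le m\le N^4$. The reward in a round is the learner's probability of playing a target. The game does not depend on the learner.

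A target can beat the floor alarm only if its vertex is rarely penalized. It can beat the edge alarms only if every edge is chosen often. These two demands cannot be met at both ends of an edge.

### 3.4 Completeness: sparing an independent set

Let $I$ be a maximum independent set. For each edge $f$, fix an endpoint $v_f\notin I$. Let $x^I$ be uniform on the rows $(f,v_f)$.

**Proposition 2 (Pure completeness).** Against any learner satisfying (Dom),
$$R^\star_{\rm pure}(T)\ge T\Bigl(1-\frac{\kappa M}{\mathrm{IS}(G)}\Bigr)-N^3\,\mathrm{Reg}(T)-1 .$$

The proof is in Appendix A.1. Under $x^I$ the alarms lose on average, so the regret bound limits their use. The targets of $I$ receive exactly the same payoffs as the decoys, and on YES instances they far outnumber the decoys.

### 3.5 Soundness: extracting independent sets from one round

For a record $w$, write $X_w(v):=\sum_sw_sx_s(v)$ and $X_w(f):=\sum_sw_sx_s(f)$. We say that $w$ *certifies* a vertex $v$ if
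$$X_w(v)\le2\kappa\varphi|w|\qquad\text{and}\qquad X_w(f)>\frac{\theta|w|}{2\kappa}\quad\text{for all }f\in\mathcal E. \tag{Cert}$$

**Lemma 1.** Let $N\ge16\kappa^2$. Suppose that each vertex of a set $H$ is certified by some record, and that these records are nested, with totals within a factor $\Lambda$. Then $|H|\le(1+\log_2\Lambda)\,\mathrm{IS}(G)$.

**Proposition 3 (Mixed soundness).** Let $N\ge16\kappa^2$. Against a $\kappa$-merit-based learner, every mixed trajectory satisfies, in every round $t\ge1$,
$$x_t^{\mathsf T}Ay_t\le\kappa(1+\kappa\log_2T)\frac{\mathrm{IS}(G)}{M}+\frac\kappa N .$$

Both proofs are in Appendix A.2. The copies of each alarm ensure that one of them has small probability. By (M1), a target with much larger probability is not $\kappa$-outperformed by that alarm, so its record certifies it. Lemma 1 counts these targets, and the decoys cap the probability of each.

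### 3.6 Horizon choice and hardness transfer

Take $T=N^k$ for a large constant $k$. Propositions 2 and 3 give average reward at least $1-N^{-0.4+o(1)}$ on YES instances and at most $N^{-0.4+o(1)}$ on NO instances. Appendix A.3 completes the proof of Theorem 1. It also shows that games with only polylogarithmically many actions are hard under the Exponential Time Hypothesis, a possibility raised in [ADR25].

## 4 Perturbed games: gradient descent stays hard

In this section, perturbed entries may lie in $[-2,2]$.

### 4.1 Swap regret: perturbation restores tractability

A swap-regret bound is a bound $S$ on $\sum_b\max_{b'}\sum_ty_t(b)\bigl(u_t(b')-u_t(b)\bigr)$ over all trajectories.

**Proposition 4.** Let $\tau,\zeta\in(0,1)$, and add independent noise, uniform on $[-\tau,\tau]$, to each entry of $B$. Suppose the learner has a known swap-regret bound $S>0$. With probability at least $1-\zeta$, a constant mixed strategy found by linear programming earns at least
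$$R^\star_{\rm mix}(T)-O\Bigl(\sqrt{nmST/(\zeta\tau)}\Bigr).$$

For Blum–Mansour, the error is $o(T)$ once $T$ exceeds a suitable polynomial in $n,m,1/\tau,1/\zeta$.

### 4.2 Hardness survives through resets

Projected gradient descent starts from the uniform distribution and plays $y_{t+1}=\Pi(y_t+\eta_tu_t)$, where $\Pi$ is Euclidean projection onto the simplex. Put $\tau:=N^{-6}$ and $\varepsilon:=N^{-1/3}$. Let $(A,B^\circ)$ be the game of Section 3.3 with the learner's payoff for each decoy raised from $0$ to $3\tau$.

> **Theorem 2.** For all sufficiently large $N$, every game $(\tilde A,\tilde B)$ within entrywise distance $\tau$ of $(A,B^\circ)$ has Stackelberg value at most $\tau$. Against projected gradient descent, it also has the following properties.
>
> 1. If $G$ is a NO instance, every round of every trajectory earns at most $\varepsilon$, for all positive step sizes.
> 2. If $G$ is a YES instance and $\eta_t\equiv\eta\le N^{-8}$, then $R^\star_{\rm pure}(T)\ge(1-\varepsilon)T$ for all $T\ge N^5/\eta$.
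> 3. If $G$ is a YES instance and $\eta_t=(t+1)^{-\nu}$ with $0<\nu<1$, then some infinite pure trajectory $x$ has $\liminf_{T}R(x,T)/T\ge1-\varepsilon$.

For the standard step size $\eta=T^{-1/2}$, part 2 applies to all $T\ge N^{16}$. It is therefore NP-hard to decide whether the best gain over the Stackelberg value is nearly $0$ or nearly $1$ per round. By parts 1 and 3, the optimal long-run average reward is NP-hard to approximate within any additive constant below $1/2$. The radius $\tau\ge m^{-3}$ does not depend on the horizon.

**Proof idea.** The decoys now strictly dominate the targets and slowly gain probability at their expense. The optimizer undoes this drift by triggering an edge alarm on purpose. Each decoy is driven to probability zero, and the projection erases its accumulated lead. Play then returns to $x^I$ for a much longer stretch. For soundness, the relevant look-back windows span only $O(\log N)$ scales, whatever the horizon. Appendix C gives the details.

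## 5 Weaker assumptions: regret alone is not enough

Could Theorem 1 hold for every no-regret learner, or for every one satisfying (Dom)? Unless $\mathsf P=\mathsf{NP}$, it cannot.

> **Theorem 3.** There is a simulable learner with regret $O(\sqrt{T\log m})$ that satisfies (Dom) with $\kappa=1$ and has the following property. In every game with $n,m\le T^{1/10}$, a polynomial-time optimizer finds a pure trajectory earning at least $R^\star_{\rm mix}(T)-O(T^{3/4})$.

This learner reads a proposed schedule from the first few payoff vectors. It follows the schedule as long as Hedge's potential stays within budget. Planning against it reduces to one convex program.

The conclusion changes if the optimizer has a *private type*. In each round, a type is drawn independently from an explicitly given distribution and shown only to the optimizer. The optimizer chooses a row available to that type, possibly using the whole history. After playing, the learner observes that row of $B$.

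**Proposition 5.** With private types, the NP-hard gap of Theorem 1 holds for the optimal expected reward against every learner that has a polynomial regret rate and satisfies (Dom) with $\kappa_T=T^{o(1)}$. Two rows per type suffice.

Appendix D proves both statements.

## 6 Discussion

The hardness of strategizing requires neither unbounded memory nor large swap regret. In Theorem 1, it comes from the way a learner shares probability among actions with similar records. For no-swap-regret learners, a random perturbation removes this source of hardness. For gradient descent it does not, because the optimizer can keep making the records similar again.

The results have limits. Definition 1 is a sufficient condition for hardness, and we do not claim a characterization. We do not treat bandit feedback or regret matching on internal regrets. Theorem 2 leaves open perturbations of constant size, as well as the exact complexity of the long-run value.

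## Proof roadmap

Appendix A derives Theorem 1 from Definition 1 and (GIS). Appendix B checks the definition for the standard algorithms. Appendix C treats perturbed games, reusing Lemma 1 and the window inequality (2) of Appendix B. Appendix D constructs the tractable learner and handles private types.

## A Omitted proofs for Section 3

### A.1 Proof of Proposition 2

Draw the optimizer's rows independently from $x^I$. We bound the learner's mass on decoys and on alarms.

**Decoys.** No sampled row penalizes a vertex of $I$. Hence each decoy $d$ and each target $g_v$ with $v\in I$ receive payoff $0$ in every round. For $t\ge1$, (Dom) gives $y_t(d)\le\kappa y_t(g_v)$. Averaging over $v\in I$ gives $y_t(d)\le\kappa/|I|$. Counting round $0$ separately, the total decoy mass over all rounds is at most $1+T\kappa M/|I|$.

**Alarms.** Let $\bar u:=B^{\mathsf T}x^I$. Since $x^I(f)=1/|\mathcal E|\ge2\theta$, every edge alarm has mean payoff at most $-\theta\le-\varphi$. Floor alarms have payoff $-\varphi$, and the other coordinates of $\bar u$ are nonpositive. The row of round $t$ is independent of $y_t$. Comparing the learner with a decoy therefore gives
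$$\mathrm{Reg}(T)\ge-\mathbb E\sum_t\langle u_t,y_t\rangle=-\mathbb E\sum_t\langle\bar u,y_t\rangle\ge\varphi\,\mathbb E\sum_ty_t(\text{alarms}).$$

All remaining mass is on targets. The expected reward is at least $T-1-T\kappa M/|I|-\mathrm{Reg}(T)/\varphi$, and some pure trajectory does at least as well. ∎

### A.2 Proofs of Lemma 1 and Proposition 3

*Proof of Lemma 1.* Let $w^v$ be the record certifying $v$, and let $W$ be the smallest of the totals $|w^v|$. Partition $H$ by the value of $\lfloor\log_2(|w^v|/W)\rfloor$. There are at most $1+\log_2\Lambda$ classes.

Fix a class. By nestedness, it has a coordinatewise smallest record $w$. Every $v$ in the class satisfies
$$X_w(v)\le X_{w^v}(v)\le2\kappa\varphi|w^v|\le4\kappa\varphi|w| .$$
The class is thus contained in $I_w:=\{v\in V:X_w(v)\le4\kappa\varphi|w|\}$.

Suppose that $I_w$ contains both endpoints $v,v'$ of an edge $f$. Each row with edge $f$ penalizes $v$ or $v'$, so
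$$X_w(f)\le X_w(v)+X_w(v')\le8\kappa\varphi|w|\le\frac{\theta|w|}{2\kappa}.$$
The last step uses $\theta/\varphi=N\ge16\kappa^2$. This contradicts (Cert), because $w$ certifies some vertex. Hence $I_w$ is independent, and each class has at most $\mathrm{IS}(G)$ elements. ∎

*Proof of Proposition 3.* The reward is linear in $y_t$. It suffices to bound the target mass of one $\kappa$-merit-ordered distribution $q$.

Let $H:=\{v:q(g_v)>\kappa/K\}$. Targets outside $H$ have total mass at most $\kappa N/K=\kappa/N$. Every decoy $\kappa$-outperforms every target under every record, and some decoy has mass at most $1/M$. So (M1) gives $q(g_v)\le\kappa/M$ for all $v$.

Fix $v\in H$, and let $w$ be the record of $g_v$. Among the $K$ copies of any alarm, some copy $a$ has $q(a)\le1/K$. Then $q(g_v)>\kappa q(a)$, and (M1) forces
$$\mathrm{Adv}_w(a,g_v)<\kappa\,\mathrm{Adv}_w(g_v,a).$$

For the floor alarm, $u_s(a)-u_s(g_v)=x_s(v)-\varphi$. Thus
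$$\mathrm{Adv}_w(a,g_v)\ge X_w(v)-\varphi|w|,\qquad\mathrm{Adv}_w(g_v,a)\le\varphi|w|.$$
It follows that $X_w(v)<(\kappa+1)\varphi|w|\le2\kappa\varphi|w|$.

For the alarm of edge $f$, we have $u_s(a)-u_s(g_v)\ge\theta-x_s(f)$. Thus
$$\mathrm{Adv}_w(a,g_v)\ge\theta|w|-X_w(f),\qquad\mathrm{Adv}_w(g_v,a)\le X_w(f).$$
It follows that $X_w(f)>\theta|w|/(\kappa+1)\ge\theta|w|/(2\kappa)$.

So $w$ certifies $v$. By (M2) and Lemma 1, $|H|\le(1+\kappa\log_2T)\,\mathrm{IS}(G)$. Multiplying by $\kappa/M$ and adding $\kappa/N$ proves the bound. ∎

### A.3 Proof of Theorem 1

Let $C,\alpha$ be the constants of the regret bound. Fix an integer $k\ge\max\{4/\beta,(4C+4)/\alpha\}$, and set $T:=N^k$ and $c:=1/(3k)$. The instance is computable in polynomial time, and $n,m\le N^4\le T^\beta$. Moreover,
$$\kappa_T=N^{o(1)},\qquad\frac{N^3\,\mathrm{Reg}(T)}T\le CN^{3+4C-k\alpha}\le\frac CN,\qquad T^{-c}=N^{-1/3}.$$
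In particular, $N\ge16\kappa_T^2$ for large $N$.

On a YES instance, Proposition 2 gives $R^\star_{\rm pure}(T)\ge(1-N^{-0.4+o(1)})T$. On a NO instance, Proposition 3 gives $R^\star_{\rm mix}(T)\le1+N^{-0.4+o(1)}T$. For large $N$, the first quantity is at least $T-T^{1-c}$ and the second is at most $\frac12T^{1-c}$. Graphs of bounded size can be solved directly. This proves the gap statement.

Now suppose that the learner is simulable and that a polynomial-time optimizer earns at least $T^{1-c}$ on all YES instances. Run the optimizer and simulate the learner on its output. This estimates the reward to within $1$. Comparing the estimate with $\frac34T^{1-c}$ decides (GIS), so $\mathsf P=\mathsf{NP}$. ∎

**Smaller games.** Under the Exponential Time Hypothesis, the NP-hardness of (GIS) gives a rational $\delta\in(0,1/20]$ for which (GIS) has no $2^{O(N^\delta)}$-time algorithm. Let the learner be simulable with constant $\kappa$, and take $T:=2^{\lceil N^\delta\rceil}$. Then $n,m\le(\log_2T)^{4/\delta}$. Propositions 2 and 3 still give average rewards $1-o(1)$ and $o(1)$. Hence no polynomial-time optimizer earns a constant fraction of the optimum on these games.

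### A.4 Extraction without simulation

Suppose that $\kappa$ is constant and that every record is a multiple of the indicator of a time interval. By Appendix B, this covers regret matching and regret matching⁺. It also covers Hedge, Fixed Share and gradient descent with constant step size.

A trajectory then determines $O(T^2)$ sets $I_w$, all computable in polynomial time. The proof of Lemma 1 shows that Proposition 3 holds with $\mathrm{IS}(G)$ replaced by the size of the largest independent set among them. For large $N$, a trajectory earning $T^{1-c}$ therefore exhibits an independent set of size greater than $N^{0.1}$. This decides (GIS) without evaluating the learner.

## B Merit-based learners

*Proof of Proposition 1.* If $b'$ $\kappa$-outperforms $b$ under $w$, then $\sum_sw_su_s(b')\ge\sum_sw_su_s(b)$. We use this in (a) and (b). If all weights vanish in (a) or (c), the distribution is uniform and any common record works.

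**(a)** Each rule responds to a single score vector $z=\sum_sw_su_s$ with $w\ge0$. Learning rates and discounting change $w$, and optimism adds weight to the latest round. Give every action the record $w$. It suffices to show that $z(b')\ge z(b)$ implies $y(b')\ge y(b)$.

FTRL plays the unique maximizer of $\langle z,y\rangle-h(y)$. If $y(b')<y(b)$, exchanging these two coordinates would give a second maximizer. Follow-the-Perturbed-Leader plays the law of $\arg\max_b(z(b)+\xi_b)$. Exchanging $\xi_b$ and $\xi_{b'}$ preserves the noise law and turns a win for $b$ into a win for $b'$. Regret matching plays in proportion to $(z(b)-\lambda)^+$ for a common $\lambda$, and uniformly if all these numbers vanish.

**(b)** These rules maintain a nonnegative state, initially equal across actions, with
$$z_{s+1}(b)=\bigl(z_s(b)+\eta_su_s(b)-\lambda_s\bigr)^+ . \tag{1}$$
Here $\lambda_s$ does not depend on $b$, and $z_t(b')\ge z_t(b)$ implies $y_t(b')\ge y_t(b)$.

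- For gradient descent, $z=y$, and $\lambda_s$ is the threshold of the projection.
- For regret matching⁺, $\eta_s=1$ and $\lambda_s=\langle u_s,y_s\rangle$. The learner plays in proportion to $z$, and uniformly if $z=0$.
- For mirror descent, the regularizer is $\sum_b\psi(y(b))$, with $\psi$ strictly convex and continuously differentiable on $(0,1]$. If $\psi'(0^+)$ is finite, the optimality conditions give (1) with $z=\psi'(y)-\psi'(0^+)$. If $\psi'(0^+)=-\infty$, no truncation occurs and the rule falls under (a).

Fix $b$ and $t\ge1$. If $z_t(b)=0$, then $b$ has the smallest probability, and we give it the record $(\eta_0,\dots,\eta_{t-1})$. Otherwise, let $r<t$ be the last time at which $z_r(b)=0$, with $r=0$ if there is none. Then $z_r(b')\ge z_r(b)$ for every $b'$. During steps $r,\dots,t-1$, coordinate $b$ is never truncated, while truncation can only raise coordinate $b'$. Therefore
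$$z_t(b')-z_t(b)\ge\sum_{s=r}^{t-1}\eta_s\bigl(u_s(b')-u_s(b)\bigr)\qquad\text{for all }b'. \tag{2}$$
So $w^b_s:=\eta_s\mathbf 1\{s\ge r\}$ satisfies (M1). These records are nested, and their totals differ by a factor of at most $T^2$.

An optimistic version plays from the state reached by one extra step of (1) with payoff $u_{t-1}$. Apply the same argument to this extended sequence of at most $T$ steps, and credit the extra weight to round $t-1$.

**(c)** Prod plays $y_t(b)\propto\prod_{s<t}(1+\eta_su_s(b))$. On $[-1,1]$, the derivative of $u\mapsto\log(1+\eta_su)$ lies in $[\frac23\eta_s,2\eta_s]$. With the common record $w_s=\eta_s$,
$$\log\frac{y_t(b')}{y_t(b)}\ge\tfrac23\,\mathrm{Adv}_w(b',b)-2\,\mathrm{Adv}_w(b,b').$$
This is nonnegative when $b'$ $3$-outperforms $b$.

**(d)** Fixed Share applies a Hedge update and then mixes with the uniform distribution. By induction, $y_t$ is a convex combination of Hedge distributions started at times $r\le t$. Each is covered by (a).

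Blum–Mansour runs a copy of the base rule for each action $j$ and feeds it the payoffs $y_s(j)u_s$. This multiplies that copy's weights by $y_s(j)\in[0,1]$, so its output $q_t^j$ is $3$-merit-ordered by (a) or (c). The algorithm plays a solution of $y_t=\sum_jy_t(j)q_t^j$, which is the required convex combination. ∎

**Simulability of Blum–Mansour.** Take Hedge as the base rule, with an efficiently computable step size at most $1$. Every $q_t^j(b)$ is at least $e^{-2T}/m$, so the chain with rows $q_t^j$ contracts $\ell_1$ distances between distributions by a factor $1-e^{-2T}$. Its stationary distribution is therefore $e^{2T}$-Lipschitz in the largest $\ell_1$ error of a row. Over $T$ rounds, rounding errors grow by a factor of at most $2^{\mathrm{poly}(T,m)}$, so polynomially many bits suffice.

## C Omitted proofs for Section 4

### C.1 Proof of Proposition 4

Let $\tilde B$ be the perturbed matrix, $\mathrm{SV}:=\mathrm{SV}(A,\tilde B)$, and $\delta:=\zeta\tau/(nm)$. Define the margin
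$$\mu_b:=\max_x\min_{b'\ne b}x^{\mathsf T}\tilde B(e_b-e_{b'}),$$
and let $\hat x^b$ attain it.

Adding $2\delta$ to column $b$ raises $\mu_b$ by $2\delta$. It changes the law of that column by at most $n\delta/\tau$ in total variation. Hence $\Pr(-\delta<\mu_b\le\delta)\le n\delta/\tau$. With probability at least $1-\zeta$, every $b$ satisfies $\mu_b\le-\delta$ or $\mu_b>\delta$. Assume this event.

**Upper bound.** Fix a trajectory. For each $b$ with $p_b:=\sum_ty_t(b)>0$, put
$$\bar x^b:=\frac1{p_b}\sum_ty_t(b)x_t,\qquad\epsilon_b:=\max_{b'}(\bar x^b)^{\mathsf T}\tilde B(e_{b'}-e_b)\ge0 .$$
Then $\sum_bp_b\epsilon_b\le S$. If $\mu_b\le-\delta$, then $\epsilon_b\ge\delta$. If $\mu_b>\delta$, mixing $\hat x^b$ into $\bar x^b$ with weight $\epsilon_b/(\epsilon_b+\delta)$ makes $b$ a best response. In both cases, $(\bar x^b)^{\mathsf T}Ae_b\le\mathrm{SV}+2\epsilon_b/\delta$. Summing with weights $p_b$ gives
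$$R^\star_{\rm mix}(T)\le T\,\mathrm{SV}+2S/\delta .$$

**Lower bound.** Compute a Stackelberg pair $(x^\star,b)$. Its margin $\mu_b$ is nonnegative, so it exceeds $\delta$. Play $(1-\xi)x^\star+\xi\hat x^b$ in every round, where $\xi\in(0,1]$. Action $b$ then beats all others by at least $\xi\delta$, so the learner's total mass on other actions is at most $S/(\xi\delta)$. The reward is at least
$$T\,\mathrm{SV}-2\xi T-2S/(\xi\delta).$$
If $S\le\delta T$, choose a rational $\xi$ within a factor $2$ of $\sqrt{S/(\delta T)}$. The two bounds then differ by $O(\sqrt{ST/\delta})$. If $S>\delta T$, the claim is trivial. ∎

### C.2 Proof of Theorem 2

In every row of $\tilde B$, each decoy beats each target by at least $\tau$. No target is ever a best response, so the Stackelberg value is at most $\tau$. The reward in any round is within $\tau$ of the target mass.

Gradient descent obeys (1) with $z=y$. Its threshold $\lambda_s$ lies between the smallest and largest coordinates of $\eta_su_s$, since otherwise $y_{s+1}$ would not sum to one. Each coordinate therefore moves by at most $4\eta_s$ in step $s$.

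**Soundness.** Fix a round $t$, and let $H:=\{v:y_t(g_v)>1/K\}$. Since $1/m\le1/(2K)$, this set is empty when $t=0$. For $v\in H$, let $w$ be the record of $g_v$ used in (2).

The probability of $g_v$ rose from at most $1/(2K)$ to more than $1/K$ during this window, so $|w|\ge1/(8K)$. Applying (2) to a decoy gives $\tau|w|\le1$. The records of $H$ are thus nested, with totals within a factor $8K/\tau=8N^8$.

Each alarm has a copy of probability at most $1/K$. For that copy, the left side of (2) is negative. The floor and edge alarms give, respectively,
$$X_w(v)<(\varphi+2\tau)|w|\le2\varphi|w|,\qquad X_w(f)>(\theta-2\tau)|w|\ge\tfrac12\theta|w| .$$
So $w$ certifies $v$ with $\kappa=1$. Lemma 1 gives $|H|\le(4+8\log_2N)\,\mathrm{IS}(G)$.

By (2), no target has more probability than any decoy, so each has probability at most $1/M$. The reward in round $t$ is at most
$$(4+8\log_2N)\frac{\mathrm{IS}(G)}M+\frac1N+\tau .$$
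On a NO instance with $N$ large, this is below $\varepsilon$. This proves part 1.

**Completeness.** We construct one episode and then repeat it.

**Lemma 2 (Reset and harvest).** Let $N\ge16$, $\eta\le N^{-8}$ and $L:=\lceil N^4/\eta\rceil$. Consider $L$ consecutive rounds with step sizes in $[\eta/2,\eta]$. From any initial distribution of the learner, some pure sequence earns at least
$$\Bigl(1-\frac M{\mathrm{IS}(G)}-\frac{17}N\Bigr)L .$$

*Proof.* Take $I$, $v_f$ and $x^I$ from Section 3.4. For the first $L_1:=\lceil9N^2/\eta\rceil$ rounds, the *reset*, play one fixed row $(f,v_f)$. In the remaining rounds, the *harvest*, draw rows independently from $x^I$.

*Every decoy reaches zero.* Let $d$ be a decoy, and let $a$ be an alarm of an edge other than $f$. During the reset, $u_s(a)-u_s(d)\ge\theta-5\tau\ge\theta/2$. Suppose $d$ has positive probability after every reset step. By (1), the difference $y(a)-y(d)$ then increases by at least $L_1\eta\theta/4\ge9/4$. This is impossible, as the difference lies in $[-1,1]$.

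*Decoys stay close to targets.* For $v\in I$, every row used in the episode has $u_s(d)-u_s(g_v)\le5\tau$. By (1) and the inequality $p^+-q^+\le(p-q)^+$, the quantity $(y_s(d)-y_s(g_v))^+$ grows by at most $5\tau\eta$ per step. It vanishes when $d$ reaches zero. Throughout the harvest, therefore,
$$y_t(d)\le y_t(g_v)+5\tau\eta L\le y_t(g_v)+10/N^2 .$$
Average over $v\in I$ and sum over the decoys. Their mass in each harvest round is at most $M/|I|+10/N$.

*Alarms are rarely played.* Let $\bar u:=\tilde B^{\mathsf T}x^I$, and let $d^\star$ be the decoy with the largest mean payoff. Then $\bar u(d^\star)\ge2\tau$. Targets have mean payoff at most $\tau$, and alarms at most $\tau-\varphi$. Hence $\langle\bar u,e_{d^\star}-y\rangle\ge\varphi\,y(\text{alarms})$ for every distribution $y$.

Projection is nonexpansive and $\|u_t\|_2^2\le4m$, so
$$\|y_{t+1}-e_{d^\star}\|_2^2\le\|y_t-e_{d^\star}\|_2^2-2\eta_t\langle u_t,e_{d^\star}-y_t\rangle+4m\eta^2 .$$
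Sum over the harvest and take expectations, using that $u_t$ is independent of $y_t$. The initial squared distance is at most $2$, so
$$\frac{\eta\varphi}2\,\mathbb E\sum_{t\in\text{harvest}}y_t(\text{alarms})\le1+2m\eta^2L .$$
The expected total alarm mass in the harvest is thus at most $2N^3/\eta+4N^7\eta L\le6L/N$.

Finally, the reset takes at most $10L/N^2$ rounds, and the perturbation of $A$ costs at most $\tau L$. These two losses sum to at most $L/N$. The claimed bound holds in expectation, and hence for some realization. ∎

For part 2, concatenate $\lfloor T/L\rfloor$ episodes. Fewer than $L\le2T/N$ rounds remain, each earning at least $-\tau$. On a YES instance, the average reward is at least $1-O(N^{-0.4})\ge1-\varepsilon$.

For part 3, an episode starting at time $t$ uses $\eta=\eta_t$. With the game fixed, its length is $O(t^\nu)=o(t)$. For all large $t$, we therefore have $\eta\le N^{-8}$, and the step sizes of the episode lie in $[\eta/2,\eta]$. Concatenate episodes from such a time onward. The initial rounds and the unfinished episode at time $T$ occupy $o(T)$ rounds, which gives the claim. ∎

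## D Omitted proofs for Section 5

### D.1 Proof of Theorem 3

Let $\eta:=\sqrt{(\log m)/T}$ and $\ell:=\lceil T^{1/4}\rceil$. Define the regret vector and its potential by
$$\rho_t(b):=\sum_{s<t}\langle u_s,e_b-y_s\rangle,\qquad\Psi(\rho):=\frac1\eta\log\Bigl(\frac1m\sum_be^{\eta\rho(b)}\Bigr).$$
The potential is convex, monotone and $1$-Lipschitz in $\ell_\infty$, and $\Psi(0)=0$.

**The learner.** By default it plays Hedge, $y_t(b)\propto e^{\eta\rho_t(b)}$. After round $\ell$, it reads the bits $\mathbf 1\{u_s\ne u_0\}$ for $1\le s\le\ell$. It tries to parse a prefix as a self-delimiting code for a nonnegative integer table $k(i,b)$, with $m$ columns and total at most $T$.

Let $k_i$ be the row sums. The learner sorts the pairs $(i,j)$ with $1\le j\le k_i$ by the key $j/k_i$, breaking ties by $i$. It assigns them in this order to rounds $\ell+1,\ell+2,\dots$. The *proposal* for a round assigned $(i,j)$ is $k(i,\cdot)/k_i$. The learner plays the proposal if it satisfies (Dom) with $\kappa=1$ and
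$$\Psi(\rho_t)\le\eta t/2+\sqrt T. \tag{3}$$
In all other rounds it plays Hedge. Test (3) is evaluated by a fixed numerical procedure with error at most $1$. Proposals are rational and Hedge depends only on cumulative payoffs, so the learner is simulable. It satisfies (Dom) with $\kappa=1$ because Hedge does.

**Regret.** By Hoeffding's lemma, a Hedge round raises $\Psi$ by at most $\eta/2$. Any round raises it by at most $2$. Induction gives
$$\Psi(\rho_t)\le\eta t/2+\sqrt T+3. \tag{4}$$
Since $\max_b\rho_T(b)\le\Psi(\rho_T)+(\log m)/\eta$, the regret is $O(\sqrt{T\log m})$.

**A convex upper bound.** For an $n\times m$ table $P$, define
$$r(P)(b):=\sum_{i,b'}P(i,b')(B_{ib}-B_{ib'}),\qquad F(P):=\Psi(r(P)).$$
Then $F$ is convex and $2$-Lipschitz in $\ell_1$, and $F(0)=0$. Let $\mathcal P$ be the polytope of nonnegative tables with total $T$ such that $P(i,b)\le P(i,b')$ for all $i$ whenever column $b'$ of $B$ is entrywise at least column $b$.

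The *occupancy table* $Q_t:=\sum_{s<t}x_sy_s^{\mathsf T}$ of any trajectory satisfies $r(Q_t)=\rho_t$. The reward is $\langle A,Q_T\rangle$. Also $Q_T\in\mathcal P$, by (Dom) and the uniformity of $y_0$. By (4),
$$R^\star_{\rm mix}(T)\le\mathrm{OPT}:=\max\bigl\{\langle A,P\rangle:P\in\mathcal P,\ F(P)\le\eta T/2+\sqrt T+3\bigr\}.$$

**The optimizer.** We may assume that $T$ is large. If all rows of $B$ coincide, the learner's play is fixed, and the optimizer simulates it and best responds. Assume now that two rows differ.

Standard convex optimization [GLS88] finds, in polynomial time, a rational $P_1\in\mathcal P$ with
$$\langle A,P_1\rangle\ge\mathrm{OPT}-1,\qquad F(P_1)\le\eta T/2+\sqrt T+4 .$$
Let $P_0\in\mathcal P$ put all its mass on row $1$, spread evenly over the best responses to that row. Then $r(P_0)\le0$, so $F(P_0)\le0$. Set
$$\Delta:=\ell+1+n+nm,\qquad\delta:=\frac{3\Delta+6}{\lfloor\sqrt T\rfloor},\qquad P:=(1-\delta)P_1+\delta P_0 .$$
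Here $\Delta=O(T^{1/4})$ and $\delta=O(T^{-1/4})$. By convexity, every $\sigma\in[0,1]$ satisfies
$$F(\sigma P)\le\eta\sigma T/2+(1-\delta)\sqrt T+4. \tag{5}$$

Using two distinct rows of $B$, the optimizer transmits the table $k(i,b):=\lfloor P(i,b)\rfloor$. It then plays every row once. This takes $O(nm\log T)$ rounds, so it ends before round $\ell$. In a round assigned $(i,j)$, the optimizer plays row $i$. In any other round it plays row $1$.

**Every proposal is accepted.** Once all rows have appeared, dominance in the history coincides with dominance between columns of $B$. Rounding down preserves the order constraints of $\mathcal P$. Hence every proposal satisfies (Dom).

Consider a scheduled round $t$ with key $\sigma$, and suppose that all earlier proposals were accepted. Each row $i$ has been scheduled between $\sigma k_i-1$ and $\sigma k_i$ times so far. Accounting also for the first $\ell+1$ rounds and for rounding, we obtain $\|Q_t-\sigma P\|_1\le\Delta$. In particular, $\sigma T\le t+\Delta$. By (5) and $\eta\le2$,
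$$\Psi(\rho_t)=F(Q_t)\le\eta t/2+(1-\delta)\sqrt T+4+3\Delta\le\eta t/2+\sqrt T-2 .$$
So test (3) passes.

The schedule has between $T-nm$ and $T$ entries, and the horizon cuts off at most $\ell+1$ of them. Hence $\|Q_T-P\|_1=O(\Delta)$. The reward is at least
$$\mathrm{OPT}-1-2\delta T-O(\Delta)\ge R^\star_{\rm mix}(T)-O(T^{3/4}).\qquad∎$$

### D.2 Proof of Proposition 5

Delete the alarms from the game of Section 3.3. The optimizer's type is a uniformly random edge $f$, and its two available rows are $(f,v)$ for $v\in f$.

If the optimizer always penalizes $v_f\notin I$, the decoy bound of Appendix A.1 applies. The reward is at least $T(1-\kappa M/\mathrm{IS}(G))-1$.

Now fix any adaptive strategy. Let $x_t$ be the law of the row in round $t$, conditional on the earlier rounds. Then $x_t(f)=1/|\mathcal E|\ge2\theta$ for every edge, so $J_t:=\{v:x_t(v)<\theta\}$ is independent. By (Dom), the targets of $J_t$ have total mass at most $\kappa\,\mathrm{IS}(G)/M$ when $t\ge1$. For the other targets, regret against a decoy gives
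$$\mathrm{Reg}(T)\ge\mathbb E\sum_t\sum_vx_t(v)\,y_t(g_v)\ge\theta\,\mathbb E\sum_t\sum_{v\notin J_t}y_t(g_v).$$
The expected reward is therefore at most $1+\kappa T\,\mathrm{IS}(G)/M+N^2\,\mathrm{Reg}(T)$. The choices of $T$ and $c$ in Appendix A.3 complete the reduction. ∎
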